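\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ot}{^{\otimes}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Convergence of Tensor Power Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Huang, Yang and Cheng proved that power iteration recovers the signal in the rank one
spiked tensor model once the signal strength and the initial overlap are large enough, and they
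found the Gaussian fluctuations of the resulting estimators. We give a short proof of their
theorem. It rests on one observation: the first iterates lie in a subspace of bounded dimension
which is independent of the few rows of the noise that have to be controlled. The rest is a scalar
inequality, the contraction principle and a Taylor expansion. The proof removes one of the error
terms, and gives the expansions simultaneously at all later times. It extends to finitely many
orthogonal spikes.
\end{abstract}

\section{Introduction}

Many estimation problems for multiway data come down to finding a low rank tensor hidden in noise.
In the spiked tensor model of Richard and Montanari \cite{RM}, one observes
\begin{equation}\label{e:model}
X=X^*+Z,\qquad X^*=\sum_{j=1}^r\beta_jv_j^{\otimes k}\in\otimes^k\bR^n,
\end{equation}
where $v_1,\dots,v_r$ are orthonormal and $Z$ has i.i.d.\ $\cN(0,1/n)$ entries. The task is to
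estimate the strengths $\beta_j$ and linear functionals $\ip{a}{v_j}$ of the spikes. Power
iteration is the simplest algorithm for doing so. Two aspects of its analysis concern us here.

\textbf{Thresholds and fluctuations.}
Take $r=1$, with spike $(\beta,v)$ and initial vector $u$. Bounding the noise by its operator norm
shows that the algorithm succeeds when $|\beta\ip uv^{k-1}|\gg1$ \cite{RM}; see \cite{AGHKT} for a
perturbation analysis with several spikes. For random $u$ this requires $|\beta|\gg n^{(k-1)/2}$,
whereas the threshold predicted in \cite{RM} is $n^{(k-2)/2}$. Huang, Huang, Yang and Cheng
\cite{HHYC} showed that $|\beta\ip uv^{k-2}|\ge n^\eps$ is enough, and obtained expansions of the
estimators that are precise enough to give confidence intervals. This is their main theorem,
\cite[Theorem 2.1]{HHYC}. Wu and Zhou \cite{WZ} later determined the number of steps needed from a
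random start when $\beta=n^{(k-2)/2+o(1)}$. Their results concern convergence times and do not
include the expansions.

\textbf{Dependence between the noise and the iterates.}
Applied to a fixed input, the noise returns a vector whose component in a given direction is of
order $n^{-1/2}$. The difficulty is to show that this persists when the input is an iterate, which
depends on the noise. Both \cite{HHYC} and \cite{WZ} use step-by-step Gaussian conditioning, a
method familiar from approximate message passing \cite{BM}. They orthogonalize the past iterates or
their tensor powers, expand each new iterate in a growing family of Gaussian vectors, and control
the coefficients by induction.

\subsection{Our Contributions}

Starting from a deterministic unit vector $u$, the algorithm and its outputs at time $T$ are
\begin{equation}\label{e:power}
u_0=u,\qquad u_{t+1}=\frac{X[u_t^{\otimes(k-1)}]}{\|X[u_t^{\otimes(k-1)}]\|},\qquad
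\widehat v=u_T,\qquad \widehat\beta=\ip{X}{u_T^{\otimes k}}.
\end{equation}
We prove the main theorem of \cite{HHYC} with no orthogonalization and no expansion of the
iterates in Gaussian vectors.

\textbf{An independent subspace.}
We need to control the noise in only three directions, which span a space $F$. Remove the
corresponding rows of the noise. Whatever these rows are, their contribution to the next iterate
lies in $F$. The iterates therefore stay in the Krylov space that the \emph{remaining} rows
generate from $F$ and $u$. After a bounded number of steps this space has bounded dimension, and it
is independent of the removed rows. On it, those rows form a Gaussian matrix of bounded size, whose
norm is of order $n^{-1/2}$. This is Lemma \ref{l:krylov}.

Removing rows to gain independence is the leave-one-out principle; see \cite{MWCC}, and
\cite{CLPC} for tensors. In those works one builds an auxiliary trajectory and proves that it stays
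close to the true one. Here the true trajectory lies exactly in the independent subspace, so there
is nothing to compare. The subspaces are a variant of the maximal Krylov recursion of Savas and
Eld\'en \cite{SE}. Splitting off the vector $Z[v^{\otimes(k-1)}]$ is taken from \cite{HHYC}. The
dimension of our subspaces grows very fast with the number of steps, so the method does not reach
the regime of \cite{WZ}.

\textbf{All later times.}
After a bounded number of steps the iteration is a contraction. This gives an actual limit as
$t\to\infty$, and one event on which the expansions hold for all later $T$. The induction in
\cite{HHYC} is carried out for a fixed number of steps.

\subsection{Notations}

We regard a $k$-th order tensor $A$ as an $n\times n^{k-1}$ matrix, so that
$A[\tau](i)=\ip{A}{e_i\otimes\tau}$ for $\tau\in\otimes^{k-1}\bR^n$. We abbreviate
$x\ot=x^{\otimes(k-1)}$ for a vector $x$, and $E\ot=E\otimes\cdots\otimes E$ ($k-1$ factors) for a
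subspace $E$. Norms are Euclidean, and $0/0=0$ in \eqref{e:power}. The parameters
$k,r,\eps,c_0,\kappa$ below are fixed and $n$ is large. The positive constants $c,C$, and those in
$O(\cdot)$, depend only on these parameters. We often use the elementary inequality
\begin{equation}\label{e:normalize}
\Big\|\frac{y}{\|y\|}-\frac{y'}{\|y'\|}\Big\|\le\frac{2\|y-y'\|}{\|y\|}.
\end{equation}

Section \ref{s:rank1} states the main theorem and its converse, and Section \ref{s:rankr} states the
extension to rank $r$. The whole proof of the main theorem is in Section \ref{s:proof}. The
subsections after it prove the complementary statements.

\section{Main Results}

\subsection{Rank one spiked tensor model}\label{s:rank1}

Let $X=\beta v^{\otimes k}+Z$ with $k\ge2$, and put $\xi=Z[v\ot]$. The entries of $\xi$ are i.i.d.\
$\cN(0,1/n)$.

\begin{theorem}\label{t:main}
Let $u,a$ be deterministic unit vectors. Suppose that, for some $c_0,\eps>0$,
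\begin{equation}\label{e:hyp}
|\ip uv|\ge c_0/\sqrt n,\qquad |\beta\ip uv^{k-2}|\ge n^\eps.
\end{equation}
With $\sigma=\sgn\ip uv$, define the target of the iteration at time $t$ to be
\begin{enumerate}
\item $(\beta,v)$, if $k$ is odd and $\beta>0$;
\item $(-\beta,-v)$, if $k$ is odd and $\beta<0$;
\item $(\beta,\sigma v)$, if $k$ is even and $\beta>0$;
\item $(\beta,(-1)^t\sigma v)$, if $k$ is even and $\beta<0$.
\end{enumerate}
Let $1\le L\le n^{\min(\eps,1)/2}$. With probability $1-O(e^{-cL^2})$ the following holds. In Case
1, the sequence $u_t$ converges as $t\to\infty$, and simultaneously for all $T>2+1/(2\eps)$ we have
$\|\widehat v-v\|=O(1/|\beta|)$ and
\begin{align}
\ip a{\widehat v}&=\Big(1-\frac1{2\beta^2}\Big)\ip av+\frac{\ip a\xi-\ip av\ip v\xi}{\beta}
+O\Big(\frac{L}{\beta^2\sqrt n}+\frac{|\ip av|}{\beta^4}\Big),\label{e:clt}\\
\widehat\beta&=\beta+\ip\xi v-\frac{k/2-1}{\beta}
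+O\Big(\frac{L}{|\beta|\sqrt n}+\frac1{|\beta|^3}\Big).\label{e:betaclt}
\end{align}
In Cases 2, 3 and 4 the same holds with $(\beta,v)$ replaced by the target at time $T$, also in the
definition of $\xi$, except that in Case 4 the convergent sequence is $(-1)^tu_t$.
\end{theorem}

The choice $L=\log n$ gives \cite[Theorem 2.1]{HHYC}. That theorem assumes
$T\ge1+\eps^{-1}(1/2+2\log|\beta|/\log n)$, which implies $T\ge3+1/(2\eps)$ because
$|\beta|\ge n^\eps$. Its versions of \eqref{e:clt} and \eqref{e:betaclt} contain the additional
errors $(\log n)^{3/2}|\beta|^{-3/2}n^{-3/4}$ and $(\log n)^{3/2}|\beta|^{-1/2}n^{-3/4}$, which
turn out to be unnecessary. One detail of the printed statement needs a comment.

\begin{remark}\label{r:prob}
The failure probability in \cite[Theorem 2.1]{HHYC} is printed as $O(n^{-c(\log n)^2})$. The proof
there, and the definition of high probability there, have $e^{-c(\log n)^2}$, which is what
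$L=\log n$ gives. The printed exponent is a misprint: with the printed error terms it is false in
general, as we show in Section \ref{s:prob}. Taking $L=(\log n)^{3/2}$ gives the printed
probability at the cost of a factor $(\log n)^{1/2}$ in the first error term. For
$|\beta|\ge\sqrt n$ this cost is absorbed by the additional errors above.
\end{remark}

For completeness we also give a brief proof of the converse, \cite[Theorem 2.2]{HHYC}. We make
explicit two conditions used in its original proof: the lower bound on the overlap, and that $T$
does not grow with $n$.

\begin{theorem}\label{t:diverge}
Let $k\ge3$, $|\beta|\ge1$, $|\ip uv|\ge c_0/\sqrt n$ and $|\beta\ip uv^{k-2}|\le n^{-\eps}$. Fix
an integer
\[
T\ge1+\frac1\eps\Big(\frac12-\frac{\log|\beta|}{(k-2)\log n}\Big).
\]
There is a vector $g$ with i.i.d.\ $\cN(0,1/n)$ entries such that, with probability
$1-O(e^{-c(\log n)^2})$,
\[
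\big\|u_T-g/\|g\|\big\|=O\big(|\beta|(\log n/\sqrt n)^{k-1}\big).
\]
Here the constants may also depend on $T$.
\end{theorem}

\subsection{General results: rank-$r$ spiked tensor model}\label{s:rankr}

With several spikes, the initialization selects one of them. The following condition is implied by
\cite[Assumptions 2.5 and 2.6]{HHYC}.

\begin{assumption}\label{a:gap}
There are $\kappa>1$ and an index $j_*$ such that, with $(\beta,v)=(\beta_{j_*},v_{j_*})$, for all
$j\ne j_*$,
\[
1/\kappa\le|\ip u{v_j}/\ip uv|\le\kappa,\qquad
|\beta_j\ip u{v_j}^{k-2}|\le(1-1/\kappa)|\beta\ip uv^{k-2}|.
\]
\end{assumption}

\begin{theorem}\label{t:rankr}
Let $k\ge3$. Under Assumption \ref{a:gap} and \eqref{e:hyp}, the conclusions of Theorem
\ref{t:main} hold in the model \eqref{e:model} for all $T\ge C+\log\log|\beta|/\log(k-1)$.
\end{theorem}

This is \cite[Theorem 2.7]{HHYC} with smaller error terms, except that we do not make the additive
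constant in the number of steps explicit. That constant has to depend on $\kappa$ even in the
absence of noise. Indeed, for two equal spikes the ratio of the overlaps at time $t$ is then its
initial value, which can be close to $1$, raised to the power $(k-1)^t$.

\section{Proof of main theorems}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

We state two lemmas for the model \eqref{e:model}, with $v$ one of the spikes and $\xi=Z[v\ot]$.
For Theorem \ref{t:main}, take $r=1$. Put $\delta=L/\sqrt n\le1$. The first lemma is standard (see
\cite{TS} for the net argument).

\begin{lemma}\label{l:standard}
There is $K=K(k)\ge1$ such that, with probability at least $1-e^{-n}$, for all unit vectors $x,y$,
\begin{equation}\label{e:norm}
\|Z[x\ot]\|\le K,\qquad \|Z[x\ot]-Z[y\ot]\|\le kK\|x-y\|.
\end{equation}
Moreover, with probability $1-O(e^{-cL^2})$,
\begin{equation}\label{e:xi}
\big|\|\xi\|^2-1\big|\le\delta,\qquad |\ip b\xi|\le\delta\quad\text{for }b\in\{a,v_1,\dots,v_r\}.
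\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $|\ip Z{x_1\otimes\cdots\otimes x_k}|$ over unit vectors. The sphere has
a $1/(2k)$-net with at most $(1+4k)^n$ points. By multilinearity, $M$ is at most twice the maximum
over $k$-tuples from the net. Hence $\mathbb P(M>K)\le2(1+4k)^{kn}e^{-nK^2/8}\le e^{-n}$ for large
$K$. If $M\le K$, then \eqref{e:norm} follows by changing one factor at a time. The bounds
\eqref{e:xi} are the usual chi-square and Gaussian tail bounds.
\end{proof}

Define $W$ by
\[
Z[\tau]=\ip{v\ot}\tau\,\xi+W[\tau].
\]
As a matrix, $W$ is $Z$ composed with the projection orthogonal to $v\ot$. Thus $W[v\ot]=0$, the
rows of $W$ are i.i.d.\ centered Gaussian vectors, and $W$ is independent of $\xi$. Let $P$ be the
orthogonal projection onto
\[
F=\Span\{v_1,\dots,v_r,a,\xi\}.
\]

\begin{lemma}\label{l:krylov}
Fix an integer $s$ and a deterministic initialization $u$. With probability at least
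$1-C(k,r,s)e^{-L^2/4}$,
\begin{equation}\label{e:key}
\|PW[u_t\ot]\|\le k\delta\|u_t-v\|\qquad\text{for all }t\le s.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\xi$. Then $P$ is fixed, and $PW$ is independent of $W'=(I-P)W$. Define
\[
E_0=F+\bR u,\qquad E_{t+1}=E_t+W'[E_t\ot].
\]
For every $\tau$ we have
\[
X[\tau]-W'[\tau]=X^*[\tau]+\ip{v\ot}\tau\xi+PW[\tau]\in F,
\]
so $u_t\in E_t$ by induction. Since $\dim E_{t+1}\le\dim E_t+(\dim E_t)^{k-1}$, the dimension of
$H=E_s\ot$ is bounded in terms of $k,r,s$.

Now condition on $W'$ as well. This fixes $H$ and does not change the law of $PW$. Choose
orthonormal bases of $F$ and $H$, the latter containing $v\ot$. The matrix of $PW:H\to F$ has one
zero column, and its other entries are i.i.d.\ $\cN(0,1/n)$. If there are $N$ such entries, the sum
of their squares exceeds $\delta^2$ with probability
$\mathbb P(\chi^2_N>L^2)\le2^{N/2}e^{-L^2/4}$. Outside this event,
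$\|PW[\tau]\|\le\delta\|\tau\|$ for all $\tau\in H$. Take $\tau=u_t\ot-v\ot$, whose norm is at most
$k\|u_t-v\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first dispose of the signs. For odd $k$, replacing $(\beta,v)$ by $(-\beta,-v)$ does not change
$X$, and replacing $u$ by $-u$ does not change $u_t$ for $t\ge1$. For even $k$, replacing $v$ by
$-v$ does not change $X$, and replacing $(\beta,Z)$ by $(-\beta,-Z)$ multiplies $u_t$ by $(-1)^t$
and $\widehat\beta$ by $-1$. These substitutions reduce all four cases to the case $\beta>0$,
$\ip uv>0$ with target $(\beta,v)$, which we now assume. Set
\[
m_t=\ip{u_t}v,\qquad t_0=\lfloor1/(2\eps)\rfloor+1,\qquad t_1=2t_0+1.
\]
Then $\eps t_0>1/2$, the condition on $T$ reads $T\ge t_0+2$, and $\beta\ge n^\eps$. We work on the
event where \eqref{e:norm}, \eqref{e:xi} and \eqref{e:key} hold with $s=t_1$. The rest of the proof
is deterministic.

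\begin{claim}\label{c:escape}
We have $m_{t_0}\ge1/4$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:escape}]
Put $\alpha_t=\beta m_t^{k-1}$, so that $X[u_t\ot]=\alpha_tv+Z[u_t\ot]$. Let
$\gamma=4^{1-k}n^\eps/K\ge1$. Suppose that $t<t_0$ and $m_t\ge m_0/4$. By \eqref{e:hyp},
\[
\alpha_t\ge4K\gamma m_t\ge cn^{\eps-1/2}\ge6k\delta.
\]
By \eqref{e:xi} and \eqref{e:key}, $|\ip v{Z[u_t\ot]}|\le3k\delta\le\alpha_t/2$. Together with
\eqref{e:norm} this gives
\[
m_{t+1}\ge\frac{\alpha_t/2}{\alpha_t+K}\ge\min\Big\{\frac14,\frac{\alpha_t}{4K}\Big\}
\ge\min\Big\{\frac14,\gamma m_t\Big\}.
\]
By induction, $m_t\ge\min\{1/4,\gamma^tm_0\}\ge m_0/4$ for $t\le t_0$. Finally,
$\gamma^{t_0}m_0\ge cn^{\eps t_0-1/2}\ge1$.
\end{proof}

On the cap $D=\{x:\|x\|=1,\ \ip xv\ge1/4\}$ we write
\begin{equation}\label{e:R}
X[x\ot]=\ip xv^{k-1}\big(z+R(x)\big),\qquad z=\beta v+\xi,\qquad R(x)=\frac{W[x\ot]}{\ip xv^{k-1}}.
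\end{equation}

\begin{claim}\label{c:contract}
The sequence $u_t$ converges. For all $t>t_0$, the vector $R_t=R(u_t)$ satisfies
\begin{equation}\label{e:Rt}
\|u_t-v\|+\|R_t\|\le C/\beta,\qquad \|PR_t\|\le C\delta/\beta.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{c:contract}]
Since $R(x)=\ip xv^{1-k}Z[x\ot]-\xi$, the bounds \eqref{e:norm} show that $R$ is $C$-Lipschitz on
$D$. Also $R(v)=0$, so $\|z+R(x)-\beta v\|\le C$. On $D$, one step of the iteration is the map
$\Phi(x)=(z+R(x))/\|z+R(x)\|$. By \eqref{e:normalize},
\[
\|\Phi(x)-v\|\le C/\beta,\qquad \|\Phi(x)-\Phi(y)\|\le(C/\beta)\|x-y\|\qquad(x,y\in D).
\]
Thus $\Phi$ is a contraction of $D$ into itself. As $u_{t_0}\in D$, we get convergence and the
first bound in \eqref{e:Rt}.

For $t_0<t\le t_1$, the second bound is immediate from the first and \eqref{e:key}. For $t>t_1$,
both $u_t$ and $u_{t_1}$ lie in $\Phi^{t_0+1}(D)$. Since $\beta\ge n^\eps$ and $\eps t_0>1/2$,
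\[
\|R_t-R_{t_1}\|\le C\|u_t-u_{t_1}\|\le2C(C/\beta)^{t_0+1}\le\delta/\beta.\qedhere
\]
\end{proof}

It remains to expand, using only \eqref{e:xi}, \eqref{e:R} and \eqref{e:Rt} at the times $T-1$ and
$T$. Put
\[
\lambda=\beta+\ip v\xi+\frac1{2\beta},\qquad \eta=\frac\delta{\beta^2}+\frac1{\beta^4}.
\]
By \eqref{e:xi}, $\|z\|^2=\beta^2+2\beta\ip v\xi+\|\xi\|^2=\lambda^2+O(\delta+\beta^{-2})$. Since
$z\in F$, we have $\ip z{R_t}=\ip z{PR_t}=O(\delta)$. Hence
\begin{equation}\label{e:gram}
\ip{z+R_s}{z+R_t}=\lambda^2(1+O(\eta)),\qquad s,t\in\{T-1,T\}.
\end{equation}
Now $u_T=(z+R_{T-1})/\|z+R_{T-1}\|$. For $b\in\{a,v\}\subset F$, we use
$\ip b{R_{T-1}}=O(\delta/\beta)$ in the numerator and \eqref{e:gram} in the denominator, and obtain
\[
\ip b{u_T}=\Big(\ip bv+\frac{\ip b\xi}\beta+O\Big(\frac\delta{\beta^2}\Big)\Big)
\Big(1-\frac{\ip v\xi}\beta-\frac1{2\beta^2}+O(\eta)\Big).
\]
Multiplying out, with $|\ip b\xi|\le\delta$, gives \eqref{e:clt} for $b=a$. For $b=v$ it gives
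$m_T=1-1/(2\beta^2)+O(\eta)$. Finally, by \eqref{e:R} and \eqref{e:gram},
\[
\widehat\beta=m_T^{k-1}\frac{\ip{z+R_{T-1}}{z+R_T}}{\|z+R_{T-1}\|}
=\Big(1-\frac{k-1}{2\beta^2}+O(\eta)\Big)\lambda
=\beta+\ip v\xi-\frac{k-2}{2\beta}+O(\beta\eta).
\]
This is \eqref{e:betaclt}.
\end{proof}

\subsection{Proof of Remark \ref{r:prob}}\label{s:prob}

We show that the printed probability cannot hold with the printed errors. Take $k=3$, $u=a=v$ and
$\beta=\sqrt n/\log n$. All the printed error terms for $\ip a{\widehat v}$ are then
$O(\beta^{-3})$, so the expansion asserts that $m_T=1-1/(2\beta^2)+O(\beta^{-3})$.

The first paragraph of the proof of Claim \ref{c:contract} uses only \eqref{e:norm}. Since $u_0=v$,
it shows that, outside an event of probability $e^{-n}$, $u_T$ is the normalization of
$\beta v+\xi+O(1/\beta)$. With $\xi^\perp=\xi-\ip v\xi v$, it follows that
$m_T=1-\|\xi^\perp\|^2/(2\beta^2)+O(\beta^{-3})$. The expansion therefore forces
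$\|\xi^\perp\|^2\le1+C\log n/\sqrt n$.

But $n\|\xi^\perp\|^2$ has the law $\chi^2_{n-1}$. By Cram\'er's theorem \cite[XVI.7]{Fe}, its tail
at $o(n^{1/6})$ standard deviations is asymptotic to the Gaussian tail. So the last inequality
fails with probability at least $e^{-C'(\log n)^2}$, which is much larger than
$n^{-c(\log n)^2}+e^{-n}$.\qed

\subsection{Proof of Theorem \ref{t:diverge}}

The statement asks for a fresh Gaussian vector, and here we do follow the conditioning argument of
\cite{HHYC}, with shorter bookkeeping. Put $\delta=\log n/\sqrt n$. Apply the Gram--Schmidt
procedure to $u_0\ot,u_1\ot,\dots$, choosing a new direction by a fixed rule in degenerate cases.
This gives orthonormal tensors $\tau_0,\tau_1,\dots$ with
\[
u_t\ot=h_t+p_t\tau_t,\qquad h_t\in\Span\{\tau_0,\dots,\tau_{t-1}\},\qquad p_t=(1-\|h_t\|^2)^{1/2}.
\]
Let $g_t=Z[\tau_t]$. The tensor $\tau_t$ is a function of $g_0,\dots,g_{t-1}$. By induction, given
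these vectors, $Z$ is still an i.i.d.\ Gaussian matrix on the orthogonal complement of
$\tau_0,\dots,\tau_{t-1}$. So the $g_t$ are independent, with i.i.d.\ $\cN(0,1/n)$ entries.

Let $P_t$ be the projection onto $G_t=\Span\{u,v,g_0,\dots,g_{t-1}\}$, which contains
$u_0,\dots,u_t$. With probability $1-O(e^{-c(\log n)^2})$ we have $1/2\le\|g_t\|\le2$ and
$\|P_tg_t\|\le\delta$ for all $t<T$. Put $x_0=|\ip uv|$ and $x_t=\|P_{t-1}u_t\|$ for $t\ge1$. We
show by induction that $x_t=O(\delta+n^{-\eps t}x_0)=o(1)$ and $p_t\ge1/2$.

We have $h_0=0$. For $t\ge1$, since the earlier $p_s$ are nonzero, $h_t$ is the projection of
$u_t\ot$ onto a subspace of $G_{t-1}\ot$. Hence $\|h_t\|\le x_t^{k-1}$ and $p_t\ge1/2$. The vector
$X[u_t\ot]-p_tg_t=\beta\ip{u_t}v^{k-1}v+Z[h_t]$ has norm $O(|\beta|x_t^{k-1})$. By
\eqref{e:normalize},
\begin{equation}\label{e:fresh}
\big\|u_{t+1}-g_t/\|g_t\|\big\|=O(|\beta|x_t^{k-1}),\qquad
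x_{t+1}\le2\delta+O(|\beta|x_t^{k-1}).
\end{equation}
The hypotheses give $|\beta|x_0^{k-2}\le n^{-\eps}$ and $|\beta|\delta^{k-2}\le1$, which closes the
induction. Since $x_0\le|\beta|^{-1/(k-2)}$, the condition on $T$ gives $x_{T-1}=O(\delta)$. The
theorem is now the first part of \eqref{e:fresh} with $g=g_{T-1}$.\qed

\subsection{Proof of Theorem \ref{t:rankr}}

As before we may assume $\beta,m_0>0$, and we keep the notation $m_t,\alpha_t,t_0,z$. Let
$S=X^*-\beta v^{\otimes k}$, and note that $|\beta_j|\le\kappa^{k-2}\beta$. We work on the events of
Lemma \ref{l:standard} and of Lemma \ref{l:krylov} with $s=t_0$. We apply the latter both to $u_t$
and to the iteration $\tilde u_t$ started from $v$.

We first show that $u_t$ comes within $O(1/\beta)$ of $v$, by following weighted ratios of overlaps
as in \cite{AGHKT,HHYC}. Set
\[
\omega_j=\max\Big\{\Big|\frac{\beta_j}\beta\Big|^{\frac1{k-2}},\frac1{2\kappa}\Big\},\qquad
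\rho_t=\max_{j\ne j_*}\frac{\omega_j|\ip{u_t}{v_j}|}{m_t},\qquad
\zeta_t=\max_j|\ip{v_j}{Z[u_t\ot]}|.
\]
By Assumption \ref{a:gap}, $\rho_0\le\theta$ for a constant $\theta\in(0,1)$. If $m_t>0$, then
$\omega_j|\ip{v_j}{S[u_t\ot]}|\le\alpha_t\rho_t^{k-1}$, and so
$\|S[u_t\ot]\|\le C\alpha_t\rho_t^{k-1}$. If also $\rho_t\le\theta$ and $\zeta_t\le\alpha_t/2$, it
follows that
\begin{equation}\label{e:rho}
m_{t+1}\ge\frac{\alpha_t/2}{C\alpha_t+K}\ge c_1\min\{1,\alpha_t\},\qquad
\rho_{t+1}\le\rho_t^{k-1}+C\zeta_t/\alpha_t,
\end{equation}
with a constant $c_1\in(0,1)$. For $t<t_0$ we have $\zeta_t\le3k\delta$. The induction of Claim
\ref{c:escape}, with $c_1$ in place of $1/4$, then gives $\zeta_t/\alpha_t=O(n^{-\eps/2})$ and
$\rho_{t+1}\le\theta$ for these $t$, and $m_{t_0}\ge c_1$. For $t\ge t_0$ we use only
$\zeta_t\le K$. Then \eqref{e:rho} gives inductively $m_t\ge c_1$ and
$\rho_{t+1}\le\rho_t^{k-1}+C/\beta\le\theta$. For $\rho'_t=\theta^{-1/2}\rho_t\le\theta^{1/2}$, this
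implies
\[
\rho'_{t+1}\le\max\{(\rho'_t)^{k-1},C/\beta\}.
\]
Hence $\rho_t=O(1/\beta)$ at some time $t\le C+\log\log\beta/\log(k-1)$. At that time
$X[u_t\ot]=\alpha_tv+O(1)$ with $\alpha_t\ge c\beta$. So, with $t_*=t+1$ and a constant $A\ge4$,
\[
u_{t_*}\in D'=\{x:\|x\|=1,\ \|x-v\|\le A/\beta\}.
\]

On $D'$, the identity \eqref{e:R} holds with $R(x)=\ip xv^{1-k}(W+S)[x\ot]$. There
$|\ip x{v_j}|\le A/\beta$ for $j\ne j_*$, so $x\mapsto S[x\ot]$ has Lipschitz constant
$O(\beta^{3-k})=O(1)$. Thus $R$ is $C$-Lipschitz and $\|R\|\le C/\beta$. In particular
$\|z+R(x)-\beta v\|\le2$, so $\Phi$ maps $D'$ into itself and is a contraction with ratio
$C/\beta$. This gives convergence and the first bound in \eqref{e:Rt} for $t\ge t_*$.

For the second bound, we check that $\|PR(\tilde u_t)\|=O(\delta/\beta)$ for $t\le t_0$. It is
clear for $t=0$, since $R(v)=0$. If it holds for some $t<t_0$, then \eqref{e:xi} gives
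$\ip{\tilde u_{t+1}}{v_j}=O(\delta/\beta)$ for $j\ne j_*$, so
$\|S[\tilde u_{t+1}\ot]\|=O(\delta^2/\beta)$. The term with $W$ is $O(\delta/\beta)$ by
\eqref{e:key}, which completes the induction. For $t\ge t_*+t_0$, both $u_t$ and $\tilde u_{t_0}$
lie in $\Phi^{t_0}(D')$, a set of diameter at most $(C/\beta)^{t_0}\cdot2A/\beta\le\delta/\beta$.
Therefore \eqref{e:Rt} holds for all these $t$, and the expansion at the end of Section
\ref{s:proof} applies unchanged.\qed

\begin{thebibliography}{99}

\bibitem{AGHKT} A.~Anandkumar, R.~Ge, D.~Hsu, S.~M. Kakade, and M.~Telgarsky.
Tensor decompositions for learning latent variable models.
\emph{J. Mach. Learn. Res.}, 15:2773--2832, 2014.

\bibitem{BM} M.~Bayati and A.~Montanari.
The dynamics of message passing on dense graphs, with applications to compressed sensing.
\emph{IEEE Trans. Inform. Theory}, 57:764--785, 2011.

\bibitem{CLPC} C.~Cai, G.~Li, H.~V. Poor, and Y.~Chen.
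Nonconvex low-rank tensor completion from noisy data. arXiv:1911.04436.

\bibitem{Fe} W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{HHYC} J.~Huang, D.~Z. Huang, Q.~Yang, and G.~Cheng.
Power iteration for tensor PCA. \emph{J. Mach. Learn. Res.}, 23, 2022.
Statements and numbering refer to arXiv:2012.13669.

\bibitem{MWCC} C.~Ma, K.~Wang, Y.~Chi, and Y.~Chen.
Implicit regularization in nonconvex statistical estimation: gradient descent converges linearly
for phase retrieval, matrix completion, and blind deconvolution. arXiv:1711.10467.

\bibitem{RM} E.~Richard and A.~Montanari.
A statistical model for tensor PCA.
In \emph{Advances in Neural Information Processing Systems 27}, 2014. arXiv:1411.1076.

\bibitem{SE} B.~Savas and L.~Eld\'en.
Krylov-type methods for tensor computations. arXiv:1005.0683.

\bibitem{TS} R.~Tomioka and T.~Suzuki.
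Spectral norm of random tensors. arXiv:1407.1870.

\bibitem{WZ} Y.~Wu and K.~Zhou.
Sharp analysis of power iteration for tensor PCA.
\emph{J. Mach. Learn. Res.}, 25, 2024. arXiv:2401.01047.

\end{thebibliography}

\end{document}
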